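# Soliton chains and infinitely many normalized solutions of the mass-supercritical NLS on general metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo, Galant, Jeanjean and Troestler found infinitely many solutions of every mass for the $L^2$-supercritical NLS on a noncompact graph with finitely many edges, when the nonlinearity is confined to the compact core. We remove both the localization and the finiteness assumption, and we allow bounded potentials and non-odd nonlinearities. We also determine the number of nodal domains of our solutions and the asymptotics of their frequency and energy. For the pure power we characterize the finite graphs that carry such high-energy solutions, and we prove a Weyl law for the number of their nodal patterns.

## 1. Introduction

Let $\mathcal G$ be a connected metric graph with finitely or countably many edges. Each edge is a compact interval or a half-line, and each vertex has finite degree, loops counting twice. Fix $p>6$. Given $\mu>0$, we seek $\lambda\in\mathbb R$ and a real $u\in H^1(\mathcal G)$ with

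$$-u''+V(x)u+\lambda u=\kappa(x)f(u),\qquad \int_{\mathcal G}u^2=\mu. \tag{1}$$

The equation is meant weakly, so it includes the Kirchhoff conditions. We assume throughout that

$$V,\kappa\in L^\infty(\mathcal G),\qquad f\in C^1(\mathbb R),\qquad f(0)=0,\qquad \lim_{|t|\to\infty}\frac{f'(t)}{|t|^{p-2}}=p-1. \tag{2}$$

Solutions are the critical points, under the mass constraint, of

$$E(u)=\int_{\mathcal G}\Big(\tfrac12u'^2+\tfrac12Vu^2-\kappa F(u)\Big),\qquad F(t)=\int_0^tf.$$

In the **model case**, $\mathcal G$ has finitely many edges, $V=0$, $f(t)=|t|^{p-2}t$, and each edge is either *nonlinear* ($\kappa=1$) or *linear* ($\kappa=0$). In this case, whenever a bounded nonlinear edge meets a different nonlinear edge at a vertex of degree two, we merge the two edges. This does not change the problem.

### Previous results

- **Localized nonlinearity.** Consider the model case with $\mathcal G$ noncompact and $\kappa$ the indicator of a nontrivial compact core. Borthwick, Chang, Jeanjean and Soave [2] found a positive solution for every mass. Carrillo, Galant, Jeanjean and Troestler [1, Theorem 1.1] found, for every mass, infinitely many solutions with $\lambda>0$ and $E\to\infty$. Prajapati and Goel [3] obtained one positive solution in the presence of suitable decaying potentials.
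- **Noncompact graphs with $\kappa\equiv1$.** Dovetta, Jeanjean and Serra [4] found positive solutions of small mass on periodic graphs and on certain finite graphs. The preprint of Borthwick and Boussaïd [5] gives one positive solution of any mass under hypotheses on the spectrum and on zero-frequency solutions.
- **Compact graphs.** Jeanjean and Song [6] obtained several sign-changing solutions of small mass; see also [7]. Galant and Weth [8] obtained infinitely many solutions of arbitrarily large prescribed mass.

For noncompact graphs with $\kappa\equiv1$, I know of no result giving infinitely many solutions of (1), apart from explicit ones on special graphs, such as solutions supported on a loop.

### New results

Let $Q\in H^1(\mathbb R)$ be the positive even solution of $-Q''+Q=Q^{p-1}$. Then $Q(0)^{p-2}=p/2$. Put

$$m_0=\int_{\mathbb R}Q^2,\qquad \alpha=\frac{p-6}{2(p+2)},\qquad \beta=\frac{p-6}{p-2}\in(0,1),\qquad \gamma=\frac2\beta .$$

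Call a bounded edge $e$ **admissible** if $\kappa=1$ on $e$ and, at each endpoint of degree two, $e$ meets a different edge on which $\operatorname{ess\,sup}\kappa<1$. Nothing is required at endpoints of any other degree.

**Theorem A.** *Assume (2). Let $e$ be an admissible edge with $k\in\{0,1,2\}$ endpoints of degree one. There is $C_*>0$ with the following property. For every $\mu>0$ and every integer*

$$n\ge\max\{k,\;C_*\mu^{(p-2)/4}\},$$

*with $n$ even if $e$ is a loop, problem (1) has a solution $(u,\lambda)=(u_{n,\mu},\lambda_{n,\mu})$ with $\lambda>0$. These solutions satisfy:*

*(i) $u$ has exactly $n$ nodal domains, except that it has $n-1$ when $e$ lies on a cycle and $n\geq3$ is odd. If $n=1$, then $u>0$.*

*(ii) As $n\mu^{-(p-2)/4}\to\infty$, in particular as $n\to\infty$ with $\mu$ fixed,*

$$\lambda\sim\Big(\frac{m_0(n-k/2)}{\mu}\Big)^{\gamma},\qquad E(u)\sim\alpha\mu\lambda,\qquad \int_{\mathcal G\setminus e}u^2=o(\mu/n).$$

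Every graph considered in [1] has an admissible edge after merging, so Theorem A contains [1, Theorem 1.1]. With $\kappa\equiv1$, it gives infinitely many solutions of every mass on all finite noncompact graphs other than stars of half-lines, on all periodic graphs other than the line, and on infinite branching trees. The potential needs no sign or decay condition, and $f$ need not be odd. The exponent $(p-2)/4$ is optimal (Section 6).

**Corollary B.** *In the model case the following are equivalent.*

*(a) $\mathcal G$ has a bounded nonlinear edge.*

*(b) For every $\mu>0$, (1) has a sequence of solutions with $\lambda>0$ and $E\to\infty$.*

*(c) Such a sequence exists for some $\mu>0$.*

The next theorem shows that there are far more solutions than one sequence, already in the setting of [1]. Consider the model case with bounded edges $e_1,\dots,e_B$, where $B\ge1$. The **nodal vector** of a solution is $z=(z_1,\dots,z_B)$, where $z_i$ is the number of isolated zeros in the interior of $e_i$. Let $\mathcal N_\mu(\mathcal E)$ be the number of distinct nodal vectors of solutions of (1) with $\lambda>0$ and $E\le\mathcal E$.

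**Theorem C.** *In the model case, suppose that all bounded edges are nonlinear. Half-lines, if any, may be of either type. Fix $\mu>0$ and set*

$$Z=\frac{\mu}{m_0}\Big(\frac{\mathcal E}{\alpha\mu}\Big)^{1/\gamma}.$$

*There are $c,C>0$ such that $cZ^B\le\mathcal N_\mu(\mathcal E)\le CZ^B$ for large $\mathcal E$. If no edge is a loop, then*

$$\mathcal N_\mu(\mathcal E)\sim\frac{Z^B}{2^{g}\,B!}\qquad(\mathcal E\to\infty),$$

*where $g=B-\#\{\text{vertices}\}+1$ is the number of independent cycles.*

On compact graphs, the mere existence of infinitely many solutions is the subject of [8]. What is added there is the nodal information, the asymptotics and the count.

### Method

We place $n$ solitons of alternating signs on $e$. Since $p>6$, the mass constraint makes them much narrower than their mean spacing. Neighbouring solitons repel each other, and the ends of an admissible edge that are not of degree one repel them too. Brouwer's theorem then gives an equilibrium with the right mass.

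Gluing solutions at movable break points goes back to Nehari [9]; for spike patterns on the line see [10]. Concentration has been used to produce normalized solutions in [11, 12], and states with finitely many peaks on graphs in [13, 14]. Here the number of peaks is unbounded. We obtain estimates uniform in $n$ by cutting the graph at the peaks.

## 2. Cutting the graph

### Scaling

Write $\lambda=\varepsilon^{-2}$ and $u(x)=\varepsilon^{-2/(p-2)}w(x/\varepsilon)$. The function $w$ lives on the dilated graph $\mathcal G_\varepsilon=\varepsilon^{-1}\mathcal G$, to which we transport $V$ and $\kappa$. Problem (1) becomes

$$-w''+w=\Phi_\varepsilon(y,w):=\kappa f_\varepsilon(w)-\varepsilon^2Vw,\qquad \varepsilon^\beta\int w^2=\mu, \tag{3}$$

where $f_\varepsilon(t)=\varepsilon^{2(p-1)/(p-2)}f(\varepsilon^{-2/(p-2)}t)$.

By (2), $|f'(t)-(p-1)|t|^{p-2}|\le\eta|t|^{p-2}+C_\eta$ for every $\eta>0$. Hence $f_\varepsilon\to f_0(t):=|t|^{p-2}t$ in $C^1_{\rm loc}$ as $\varepsilon\to0$. In particular $|\Phi_\varepsilon(y,t)-\kappa f_0(t)|\le o(1)|t|$ for bounded $t$. Put $F_\varepsilon(t)=\int_0^tf_\varepsilon$.

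### Gaps, pieces and tips

Let $\ell$ be the length of $e$, and identify its dilate with $[0,\ell/\varepsilon]$. Put $N=n-k$ and $\nu=n-k/2$. For a large constant $K\geq 2$, consider points

$$0=y_0<y_1<\dots<y_{N+1}=\ell/\varepsilon,\qquad s_j:=y_{j+1}-y_j\ge K .$$

The intervals $I_j=[y_j,y_{j+1}]$, $0\le j\le N$, are the *gaps*. The *peaks* are $y_1,\dots,y_N$ together with the endpoints of $e$ of degree one. Give these $n$ peaks the signs $+,-,+,\dots$ in order.

Cut $\mathcal G_\varepsilon$ at $y_1,\dots,y_N$, replacing each of these points by two vertices of degree one. Call the resulting components *pieces*, and the copies of the peaks *tips*. There are $2N+k=2\nu$ tips.

A piece is either a gap with a tip at each end, or it consists of a part of $\mathcal G_\varepsilon\setminus e$ and one or both of $I_0,I_N$, each carrying one tip. Thus **every piece has one or two tips**.

On a piece $X$, write $\|\cdot\|$ for the $H^1(X)$ norm and $\|\cdot\|_*$ for the dual norm. Since $X$ has diameter at least $2$, every point is an endpoint of a simple arc of length $1$. Therefore

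$$\|\phi\|_\infty\le2\|\phi\|.$$

Let $Q_K=(Q-Q(K/2))_+$, so that $Q_K\to Q$ in $H^1(\mathbb R_+)$ as $K\to\infty$. Define $W=W_K$ on $X$ to be $\pm Q_K(t)$ at distance $t\le K/2$ from a tip of sign $\pm$, and zero elsewhere.

All constants and limits in Sections 2 and 3 are uniform in $n$, in the points $y_j$, and in the piece.

**Lemma 1.** *There is $C_0$ such that, for all large $K$, the operator*

$$\mathcal L=-\partial^2+1-(p-1)|W|^{p-2}:H^1(X)\to H^1(X)^*$$

*is invertible and $\|\mathcal L^{-1}\|\le C_0$.*

*Proof.* The operator is a compact perturbation of the Riesz isomorphism, so it suffices to prove $\|\phi\|\le C_0\|\mathcal L\phi\|_*$. Suppose instead that along some sequence $K\to\infty$, $\|\phi\|=1$ and $\|\mathcal L\phi\|_*\to0$.

Use the distance from a tip as coordinate. A subsequence of $\phi$ converges locally uniformly, and weakly in $H^1_{\rm loc}$, to some $\psi\in H^1(\mathbb R_+)$ with

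$$-\psi''+\psi=(p-1)Q^{p-2}\psi,\qquad\psi'(0)=0.$$

The Wronskian of $\psi$ and $Q'$ is constant and integrable, hence zero. So $\psi$ is a multiple of $Q'$, and $Q''(0)\ne0$ forces $\psi=0$.

There are at most two tips, $Q_K\le Q$, and $Q$ vanishes at infinity. It follows that $\int|W|^{p-2}\phi^2\to0$. Then

$$1=\langle\mathcal L\phi,\phi\rangle+(p-1)\int|W|^{p-2}\phi^2\to0,$$

a contradiction. ∎

Define $\mathcal F:H^1(X)\to H^1(X)^*$ by

$$\langle\mathcal F(w),\phi\rangle=\int_X\big(w'\phi'+w\phi-\Phi_\varepsilon(y,w)\phi\big).$$

**Lemma 2.** *Take $r>0$ small, then $K$ large, then $\varepsilon_0$ small. For $\varepsilon\le\varepsilon_0$, the map $\mathcal F$ has a unique zero $w$ in the closed ball $B_r(W_K)$. Moreover:*

*(a) If all gaps have length at least $K'$, then $\|w-W_{K'}\|\to0$ as $K'\to\infty$ and $\varepsilon\to0$.*

*(b) For fixed $n$, the values of $w$ at the tips and $\int_Xw^2$ depend continuously on $(s_0,\dots,s_N,\varepsilon)$.*

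*Proof.* Since $\kappa=1$ on the support of $W$, we have $(p-1)|W|^{p-2}=\kappa f_0'(W)$. If $r$ and $\varepsilon$ are small, then for $|t-W(y)|\le2r$,

$$\big|\partial_t\Phi_\varepsilon(y,t)-(p-1)|W(y)|^{p-2}\big|\le Cr+o(1)\le\frac1{2C_0}.$$

So $\phi\mapsto\phi-\mathcal L^{-1}\mathcal F(\phi)$ is $\frac12$-Lipschitz on $B_r(W)$.

Next,

$$\int_0^{K/2}(Q'\phi'+Q\phi-Q^{p-1}\phi)=Q'(K/2)\phi(K/2).$$

Together with $Q_K\to Q$ and $|\Phi_\varepsilon(y,W)-f_0(W)|\le o(1)|W|$, this gives

$$\|\mathcal F(W_K)\|_*\to0\qquad(K\to\infty,\ \varepsilon\to0). \tag{4}$$

Choose $K$ and $\varepsilon_0$ so that this norm is at most $r/(4C_0)$, and so that $\|Q_{K'}-Q\|_{H^1(\mathbb R_+)}\le r/4$ for all $K'\ge K$. The contraction then maps $B_r(W)$ into itself. Its fixed point $w$ satisfies

$$\|\phi-w\|\le2C_0\|\mathcal F(\phi)\|_*\qquad\text{for all }\phi\in B_r(W). \tag{5}$$

In particular $\|w-W\|\le r/2$. Taking $\phi=W_{K'}\in B_r(W_K)$ and using (4) proves (a).

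For (b), fix a parameter value and its solution $w$. Transport $w$ to the piece for a nearby parameter value, using affine maps on the gaps and the natural dilation outside $e$. Call the result $\phi$.

Pull the integrals back to the original piece and let the parameters converge. The Jacobians tend uniformly to $1$, the functions $f_\varepsilon$ converge in $C^1_{\rm loc}$, and the functions $W$ converge in $H^1$. The coefficient $\kappa$ is unchanged. The potential is unchanged outside $e$ and converges in $L^2$ on the gaps. Hence $\phi$ eventually lies in the new ball $B_r(W)$, and $\|\mathcal F(\phi)\|_*\to0$. Now (5) proves (b). ∎

We fix $r$ and $K$ as in this proof, requiring also that

$$Q(0)-3r>1,\qquad\|\kappa\|_\infty(4r)^{p-2}\le\tfrac14,\qquad r\le\tfrac1{10}\sqrt{m_0},\qquad Q(K/2)\le r.$$

For small $\varepsilon$ we then have the following properties.

- **(P1)** At a tip of sign $\pm$, $w'=0$ and $\pm w\in J:=[Q(0)-3r,Q(0)+3r]$. The function $F_\varepsilon(t)-t^2/2$ is strictly monotone on $J$ and on $-J$.
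- **(P2)** $|\Phi_\varepsilon(y,t)|\le|t|/2$ for $|t|\le4r$.
- **(P3)** $|w-W|\le2r$, $\|w\|\le C$ and $|w''|\le C|w|$. Hence $|w'|\le C$ on edges of length at least $1$.
- **(P4)** On a piece with $\tau$ tips, $\|w\|_{L^2}$ is within $r$ of $\sqrt{\tau m_0/2}$. Hence $\frac12\nu m_0<\sum_X\int_Xw^2<2\nu m_0$.

## 3. Short gaps repel

On each gap define

$$H=\tfrac12w'^2-\tfrac12w^2+F_\varepsilon(w).$$

Since $H'=\varepsilon^2Vww'$, property (P3) gives

$$\operatorname*{osc}_{I_j}H\le C\varepsilon^2. \tag{6}$$

**Lemma 3.** *(a) On $I_j$ we have $|H|\le C(s_j^{-1}+\varepsilon^2)$.*

*(b) For every $R\ge K$ there are $\eta_R,\varepsilon_R>0$ such that, if $\varepsilon\le\varepsilon_R$, then $H\ge\eta_R$ on every gap of length at most $R$.*

*Proof.* (a) At some point of $I_j$ we have $w^2+w'^2\le C/s_j$. Now use $|F_\varepsilon(w)|\le Cw^2$ and (6).

(b) Take any sequence of configurations with $\varepsilon\to0$, and gaps $I$ of length at most $R$. By (6), it suffices to find, along a subsequence, points of $I$ at which $H$ stays above a positive constant.

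At least one endpoint of $I$ is a tip, where $|w|\ge1$. By (P3) and Gronwall's inequality,

$$w^2+w'^2\ge c_R>0\quad\text{on }I. \tag{7}$$

If $w$ vanishes somewhere in $I$, then $H\ge c_R/2$ there. This covers all gaps with two tips, since their signs are opposite.

We may therefore assume that $I$ joins a tip to a fixed vertex $v$ of degree $d\ge2$, and that $w$ has no zero on $I$. Replacing $w$ by $-w$ and $f(t)$ by $-f(-t)$ if necessary, assume $w>0$ on $I$.

Since $W(v)=0$, along a subsequence $w(v)\to a\in[0,2r]$. We may also assume that the outgoing derivatives at $v$ converge to $b_1,\dots,b_d$, where $b_1$ corresponds to $I$. Then $\sum b_i=0$. If $a=0$, (7) gives $\lim H(v)\ge c_R/2$. So assume $a>0$.

If $d\geq3$, put $\bar\kappa=\|\kappa\|_\infty$. If $d=2$, let $\bar\kappa\in[0,1)$ be an upper bound for $\kappa$ on the other edge at $v$. In both cases $\frac{2\bar\kappa}pa^{p-2}\le\frac14$. We claim that

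$$b_i\le-\Big(a^2-\frac{2\bar\kappa}pa^p\Big)^{1/2}\qquad(2\le i\le d). \tag{8}$$

First, in direction $i$ there is a segment $[0,t_i]$ starting at $v$ on which $|w|\le2r$ and such that $w(t_i)\to0$. There are two cases.

- On an edge other than $e$, we have $W=0$. The edge is a half-line or its length tends to infinity, while $\|w\|\le C$. This gives $t_i$.
- Otherwise $e$ is a loop and direction $i$ is its other end. Since $n$ is even, the gap in this direction ends at a negative tip. Let $t_i$ be the first zero of $w$. Up to that point, $0\le w\le W+2r\le2r$.

On this segment (P2) gives $(ww')'=w'^2+w^2-w\Phi_\varepsilon\ge0$. Hence

$$ww'\le w(t_i)w'(t_i)=o(1)\quad\text{on }[0,t_i].$$

In particular $b_i\le0$. The function $G=w'^2-w^2+\frac{2\bar\kappa}p|w|^p$ satisfies

$$G'=2(\bar\kappa-\kappa)|w|^{p-2}ww'+2w'\big(\kappa f_0(w)-\Phi_\varepsilon(y,w)\big)\le o(1)\,(w^2+|ww'|).$$

Integrating gives $G(0)\ge G(t_i)-o(1)\ge-o(1)$. This proves (8).

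By the Kirchhoff condition and (8),

$$\lim2H(v)=b_1^2-a^2+\tfrac2pa^p\ge(d-1)^2\Big(a^2-\tfrac{2\bar\kappa}pa^p\Big)-a^2+\tfrac2pa^p.$$

For $d\ge3$ the right side is at least $2a^2$. For $d=2$ it equals $\frac2p(1-\bar\kappa)a^p$. It is positive in both cases. ∎

## 4. Proof of Theorem A

It suffices to consider an arbitrary sequence of pairs $(n,\mu)$ with $n\mu^{-(p-2)/4}\to\infty$, where $n\ge k$ and $n$ is even if $e$ is a loop. We show that the following construction eventually succeeds and satisfies (i) and (ii).

Put

$$\bar\varepsilon=\Big(\frac{\mu}{m_0\nu}\Big)^{1/\beta},\qquad\Lambda=[2^{-1/\beta}\bar\varepsilon,\,2^{1/\beta}\bar\varepsilon].$$

Since $\nu\ge n/2$, we have, uniformly for $\varepsilon\in\Lambda$,

$$\varepsilon\le n\varepsilon\le C\big(\mu^{(p-2)/4}/n\big)^{4/(p-6)}\to0. \tag{9}$$

**Step 1: a fixed point.** Let $\Delta=\{\zeta\in[0,1]^{N+1}:\sum\zeta_j=1\}$. For $(\zeta,\varepsilon)\in\Delta\times\Lambda$, take the gap lengths

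$$s_j=K+\big(\ell/\varepsilon-(N+1)K\big)\zeta_j.$$

The bracket is positive by (9). Solve the equation on every piece by Lemma 2, and define

$$M=\varepsilon^\beta\sum_X\int_Xw^2,\qquad P_0=0,\qquad P_j=\sum_{i=1}^j\big(H(y_i+)-H(y_i-)\big)\quad(1\le j\le N).$$

These are continuous in $(\zeta,\varepsilon)$ by Lemma 2(b), because $w'=0$ at the tips. Let $\Pi$ denote nearest-point projection. By Brouwer's theorem, the map

$$(\zeta,\varepsilon)\mapsto\big(\Pi_\Delta(\zeta+P),\ \Pi_\Lambda(\varepsilon+\mu-M)\big)$$

has a fixed point. We work at this point from now on.

By (P4), $M<\mu$ at the left endpoint of $\Lambda$ and $M>\mu$ at the right endpoint. So at the fixed point $M=\mu$. Also $P\cdot(\zeta'-\zeta)\le0$ for all $\zeta'\in\Delta$, which means

$$\zeta_j>0\ \Longrightarrow\ P_j=\max_iP_i. \tag{10}$$

**Step 2: the pieces match.** Let $I_j$ be a longest gap. Then $\zeta_j>0$ and $s_j\ge\ell/((n+1)\varepsilon)$. Lemma 3(a) gives $|H|\le Cn\varepsilon$ on $I_j$.

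For $y$ in any gap $I_i$ and $y'\in I_j$, (6) and (10) give

$$H(y)-H(y')=P_i-P_j+O(n\varepsilon^2)\le Cn\varepsilon^2.$$

Thus $H\le Cn\varepsilon\to0$ on all gaps. Lemma 3(b) now implies

$$\min_is_i\to\infty. \tag{11}$$

In particular every $\zeta_i$ is eventually positive. By (10), all the $P_i$ equal $P_0=0$, so $H(y_i+)=H(y_i-)$ for $1\le i\le N$. By (P1), $w(y_i+)=w(y_i-)$.

The functions on the pieces therefore form one function $w\in H^1(\mathcal G_\varepsilon)$. Adding their weak equations shows that $w$ solves (3). This gives a solution of (1) with $\lambda=\varepsilon^{-2}>0$.

**Step 3: nodal domains.** Let $D$ be a component of $\{w\ne0\}$. Testing (3) with $w\mathbf 1_D$ and using (P2) shows that $|w|>4r$ somewhere in $D$. At that point $|W|>2r$. Since $Q_K$ is nonincreasing, $|W|>2r$ on the whole segment from that point to the corresponding peak, so $w\ne0$ there. Thus every nodal domain contains a peak.

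Consecutive peaks have opposite signs. So two peaks can share a nodal domain only if they are the first and the last, $n\ge3$ is odd, and $e$ lies on a cycle.

In that situation these two peaks are the tips of one piece $X$, and both are positive. A negative nodal domain meeting $X$ would lie inside $X$ and contain no peak. Hence $w\ge0$ on $X$. At a zero of $w$ in $X$, all outgoing derivatives would be nonnegative with sum zero. ODE uniqueness and connectedness would then give $w\equiv0$ on $X$, which is false. So $w>0$ on $X$, and the two peaks do share a nodal domain.

The same argument gives $w>0$ everywhere when $n=1$. This proves (i).

**Step 4: asymptotics.** By (11) and Lemma 2(a), $\|w-W_{K'}\|\to0$ uniformly over the pieces, where $K'=\min_i s_i$.

The identities $Q'^2=Q^2-\frac2pQ^p$ and $\int(Q'^2+Q^2)=\int Q^p$ give $\int_{\mathbb R}(\frac12Q'^2-\frac1pQ^p)=\alpha m_0$. Summing over the $2\nu$ tips, we obtain

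$$\mu=\varepsilon^\beta\nu\,(m_0+o(1)),$$

$$E(u)=\varepsilon^{\beta-2}\int\Big(\tfrac12w'^2+\tfrac12\varepsilon^2Vw^2-\kappa F_\varepsilon(w)\Big)=\varepsilon^{\beta-2}\nu\,(\alpha m_0+o(1)).$$

At most two pieces meet the complement of $e$, and $W_{K'}=0$ on that complement. So $\int_{\mathcal G\setminus e}u^2=o(\varepsilon^\beta)=o(\mu/n)$. This proves (ii). ∎

## 5. Proof of Theorem C

In this section $\mu$ is fixed, $\ell_i$ is the length of $e_i$, and $|z|=\sum z_i$. We keep the scaling (3).

### 5.1 The autonomous equation

Put $q(a)=a^2-\frac2p|a|^p$. On a nonlinear edge, $h=w'^2-q(w)$ is constant. If $h\le0$, a nontrivial solution has no zeros and satisfies $|w|\le Q(0)$.

If $h>0$, the solution is a translate of the solution $S_h$ with $S_h(0)=0$ and $S_h'(0)=\sqrt h$. This function is odd, is positive on an interval $(0,T(h))$, and satisfies $S_h(y+T(h))=-S_h(y)$. Its maximum $A(h)$ is the positive root of $h+q=0$, and

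$$T(h)=2\int_0^{A(h)}\frac{da}{\sqrt{h+q(a)}},\qquad m(h):=\int_0^{T(h)}S_h^2=2\int_0^{A(h)}\frac{a^2\,da}{\sqrt{h+q(a)}}.$$

Both are continuous and positive. Moreover,

$$T(h)\sim\log(1/h),\quad m(h)\to m_0\quad(h\to0);\qquad m(h)T(h)^{-\beta}\to c_\infty\in(0,\infty)\quad(h\to\infty). \tag{12}$$

To prove the first two statements, split the integrals at a small $\delta>0$. The part of the orbit with $a\ge\delta$ converges to the corresponding part of the orbit of $Q$. For $a\le\delta$ we have $(1-\delta)a^2\le q(a)\le a^2$. This range contributes $(1+O(\delta))\log(1/h)+O_\delta(1)$ to $T(h)$ and $O(\delta^2)$ to $m(h)$. Now let $\delta\to0$.

For the last statement, write $A=A(h)\to\infty$. The function $A^{-1}S_h(T(h)/2+A^{-(p-2)/2}y)$ converges in $C^1_{\rm loc}$ to the solution of $-S''=|S|^{p-2}S$ with $S(0)=1$, $S'(0)=0$. The quantity $mT^{-\beta}$ is invariant under this rescaling.

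On a half-line, an $H^1$ solution is a multiple of $e^{-y}$ in the linear case. In the nonlinear case it is zero or a translate of $\pm Q$. In both cases $w'^2-w^2+\frac{2\kappa}p|w|^p=0$.

Let $h_i$ be the value of $h$ on $e_i$. Integrate these first integrals over the graph and use $\int(w'^2+w^2)=\int\kappa|w|^p$. This gives the identity of [1, Lemma 3.2]:

$$\frac{E(u)}\lambda=\alpha\mu+\frac{p-2}{2(p+2)}\,\varepsilon^{\beta-1}\sum_i\ell_ih_i. \tag{13}$$

### 5.2 Estimates for all solutions

**Lemma 4.** *Consider a sequence of solutions of mass $\mu$ with $\lambda>0$ and $|z|\to\infty$.*

*(a) $\liminf E/|z|^\gamma>0$.*

*(b) If $\min_iz_i\to\infty$, then $E\sim\alpha\mu\,(m_0|z|/\mu)^\gamma$, and $\log(1/h_i)\sim\ell_i/(\varepsilon z_i)\to\infty$ for every $i$.*

*Proof.* Suppose $z_i\to\infty$. Then $h_i>0$ and

$$(z_i-1)T(h_i)\le\ell_i/\varepsilon\le(z_i+1)T(h_i).$$

Consequently

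$$\mu\ge\varepsilon^\beta(z_i-1)m(h_i)\ge c\,z_i^{1-\beta}\,m(h_i)T(h_i)^{-\beta}.$$

By (12), this forces $h_i\to0$, and then $\varepsilon^\beta\le C/z_i$.

(b) The above holds for every $i$. In particular $w$ is bounded at the vertices, so the half-lines contribute $O(1)$ to $\int w^2$. Hence $\mu=\varepsilon^\beta|z|(m_0+o(1))$, that is, $\lambda\sim(m_0|z|/\mu)^\gamma$. Also

$$\log(1/h_i)\sim\ell_i/(\varepsilon z_i)\ge c\,\varepsilon^{\beta-1}\to\infty.$$

So the last term in (13) tends to zero, which proves (b).

(a) Pass to a subsequence along which a fixed edge has the most zeros. The first paragraph gives $\lambda\ge c|z|^\gamma$. By (13), it remains to show that $h_j\ge-o(\varepsilon^{1-\beta})$ for all $j$.

If $h_j<0$, we may assume $0<w\le Q(0)$ on the dilate of $e_j$. Fix a nonzero $\chi\in C_c^\infty(0,\ell_j)$ with $\chi\ge0$. Testing with $\chi(\varepsilon y)$ gives

$$\int w\,\chi(\varepsilon y)=\varepsilon^2\int w\,\chi''(\varepsilon y)+\int w^{p-1}\chi(\varepsilon y)\le C\varepsilon+C\int w^2\le C\varepsilon^{-\beta}.$$

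So $\min w\le C\varepsilon^{1-\beta}$ on this edge. Since $-h_j\le w^2$ at each of its points, $-h_j\le C\varepsilon^{2(1-\beta)}$. ∎

### 5.3 Realizing nodal vectors

Call $z_i/\ell_i$ the *density* on $e_i$. A vector $z$ is *$\delta$-generic* if $z_i\ge\delta|z|$ for all $i$ and the densities on any two distinct edges differ by a factor of at least $1+\delta$. It is *compatible* if there are signs $\sigma_v=\pm1$ such that $(-1)^{z_i}=\sigma_v\sigma_{v'}$ whenever $e_i$ has endpoints $v,v'$.

**Lemma 5.** *Fix $\delta>0$, and let $z$ be $\delta$-generic with $|z|$ large. Assume one of the following.*

*(a) $\mathcal G$ has at least two vertices, $z$ is compatible, and every loop has smaller density than every bounded edge that is not a loop.*

*(b) $\mathcal G$ has one vertex and all $z_i$ are odd.*

*Then $z$ is the nodal vector of a solution of mass $\mu$ with $\lambda>0$.*

*Proof.* Order the bounded edges by decreasing density. Put

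$$\bar\varepsilon=\Big(\frac{\mu}{m_0|z|}\Big)^{1/\beta},\qquad\tau_i=\frac{\ell_i}{\bar\varepsilon z_i}.$$

Then $\tau_{i+1}\ge(1+\delta)\tau_i$, and $\tau_1\to\infty$ as $|z|\to\infty$. Choose $\rho\in(0,1)$ with $(1-\rho)(1+\delta)>1+\rho$. For $\xi\in[1-\rho,1+\rho]^B$ set $h_i=e^{-\xi_i\tau_i}$. Uniformly in $\xi$,

$$h_1\to0,\qquad h_{i+1}/h_i\to0.$$

We first build a solution with these constants $h_i$ on a graph with adjusted edge lengths $L_i$. We then choose $\xi$ to recover the true lengths.

*Vertex data in case (a).* Let $v$ be a vertex and $e_i$ the first bounded edge incident to it. By connectedness and the assumption on densities, $e_i$ is not a loop. If $v$ has degree one, prescribe the value $\sigma_vA(h_i)$ and slope zero.

Otherwise, for $a\in[0,1]$ and each edge-end $\omega$ at $v$, put

$$D_\omega(a)=\begin{cases}\sqrt{h_j+q(a)}&\text{on the bounded edge }e_j,\\ \sqrt{q(a)}&\text{on a nonlinear half-line},\\ a&\text{on a linear half-line}.\end{cases}$$

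Let $\omega_0$ be the end of $e_i$, and consider

$$\Psi(a)=\sum_{\omega\ne\omega_0}\frac{D_\omega(a)}{D_{\omega_0}(a)}.$$

Every summand is strictly increasing on $[0,1]$, because $q$ is increasing there, $q(a)/a^2$ is decreasing, and $h_j<h_i$.

We have $\Psi(0)\to0$. If $\deg v\ge3$, then $\liminf\Psi(1)\ge2$. If $\deg v=2$, the other edge is a linear half-line by our merging convention, and $\Psi(1)\to(1-2/p)^{-1/2}>1$. Hence there is a unique $a_v\in(0,1)$ with $\Psi(a_v)=1$, and it depends continuously on $\xi$.

Prescribe the value $\sigma_va_v$ at $v$. Prescribe the outgoing slope $\sigma_vD_{\omega_0}(a_v)$ on $\omega_0$, and $-\sigma_vD_\omega(a_v)$ on every other end. The Kirchhoff condition holds. On the half-lines these data give decaying solutions whose masses are bounded and continuous in $\xi$.

*Edges in case (a).* At an end $v$ of a bounded edge $e_i$, the prescribed data equal $\sigma_v(S_{h_i}(\theta),S_{h_i}'(\theta))$ for a unique $\theta\in(0,T(h_i))$, which is continuous in $\xi$. Let $\theta_i,\theta_i'$ be these phases at the two ends $v,v'$. Define

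$$L_i=(z_i+1)T(h_i)-\theta_i-\theta_i',\qquad w(y)=\sigma_vS_{h_i}(y+\theta_i)\quad\text{on }[0,L_i].$$

This function has exactly $z_i$ zeros. It has the prescribed data at both ends, since

$$w(L_i-y)=\sigma_v(-1)^{z_i}S_{h_i}(y+\theta_i')=\sigma_{v'}S_{h_i}(y+\theta_i').$$

*Case (b).* Take $L_i=(z_i+1)T(h_i)$, with $w=S_{h_i}$ on the $i$-th loop and $w=0$ on the half-lines. Each loop has $z_i$ interior zeros. Its two outgoing slopes cancel because $z_i+1$ is even.

*Lengths and mass.* In both cases $w$ solves the rescaled equation on the graph with lengths $L_i$. The quantities $L_i$ and $\int w^2$ are continuous in $\xi$. By (12), uniformly in $\xi$,

$$L_i\sim z_i\xi_i\tau_i,\qquad\int w^2\sim m_0|z|.$$

Define $\varepsilon=\varepsilon(\xi)$ by $\varepsilon^\beta\int w^2=\mu$. Then $\varepsilon\sim\bar\varepsilon$ and $\varepsilon L_i/\ell_i=\xi_i+o(1)$. Therefore

$$\xi\mapsto\big(\xi_i+1-\varepsilon L_i/\ell_i\big)_{i=1}^B$$

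maps the cube into itself for large $|z|$. At a fixed point, $L_i=\ell_i/\varepsilon$ for all $i$. Scaling back gives the required solution on $\mathcal G$. ∎

### 5.4 Counting

By Lemma 4(a), for large $\mathcal E$ every vector counted by $\mathcal N_\mu(\mathcal E)$ satisfies $|z|\le CZ$. This proves the upper bound.

Fix a small $\delta>0$. For a solution with a $\delta$-generic nodal vector and $|z|\ge\delta Z$, Lemma 4(b) gives

$$E=(1+o(1))\,\mathcal E\,(|z|/Z)^\gamma \tag{14}$$

uniformly as $\mathcal E\to\infty$. Hence all vectors in Lemma 5 with $\delta Z\le|z|\le(1-\delta)Z$ are counted. They include all vectors in this range that lie in a fixed nonempty open cone and a fixed parity class: all entries even in case (a), all entries odd in case (b). This proves the lower bound.

Now suppose there are no loops. The bounded edges form a connected graph containing all vertices, so exactly $2^{\#\{\text{vertices}\}-1}$ of the $2^B$ parity classes are compatible. For fixed $t>0$, the number of compatible vectors with $|z|\le tZ$ is therefore asymptotic to $2^{-g}(tZ)^B/B!$.

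Call a vector with $|z|\le CZ$ *exceptional* if it is not $\delta$-generic or if $|z|<\delta Z$. Exceptional vectors lie in finitely many slabs of width $O(\delta Z)$, so there are $O(\delta Z^B)$ of them. The lower bound above thus becomes

$$\liminf_{\mathcal E\to\infty}\frac{\mathcal N_\mu(\mathcal E)}{Z^B}\ge\frac{1}{2^gB!}-O(\delta).$$

Conversely, take a solution with $\lambda>0$ and $E\le\mathcal E$ whose nodal vector is not exceptional. By (14), $|z|\le(1+\delta)Z$ for large $\mathcal E$. By Lemma 4(b) and genericity, for $i\neq j$ the ratio of the smaller of $h_i,h_j$ to the larger tends to zero uniformly.

Suppose $w$ vanished at a vertex $v$. It would then vanish identically on the half-lines at $v$. The Kirchhoff condition would read $\sum\pm\sqrt{h_i}=0$, summed over the nonempty set of bounded edges at $v$. This is impossible, because one term dominates.

So $\sigma_v=\operatorname{sign}w(v)$ is defined at every vertex. Since zeros inside edges are simple, these signs show that $z$ is compatible. Hence

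$$\limsup_{\mathcal E\to\infty}\frac{\mathcal N_\mu(\mathcal E)}{Z^B}\le\frac1{2^gB!}+O(\delta).$$

Letting $\delta\to0$ completes the proof of Theorem C. ∎

## 6. Sharpness

**Proof of Corollary B.** By the merging convention, a bounded nonlinear edge is admissible unless $\mathcal G$ is a circle consisting of that edge. So (a) implies (b) by Theorem A, or by Theorem C for the circle. Clearly (b) implies (c).

Suppose (a) fails, and let $u$ be a solution of mass $\mu$ with $\lambda>0$. The nonlinear edges are finitely many half-lines, and on each of them $w$ is zero or a translate of $\pm Q$. Therefore

$$\int u'^2+\lambda\mu=\int\kappa|u|^p\le C\lambda^{1-\beta/2}.$$

Since $\beta>0$, this bounds $\lambda$ in terms of $\mu$. It then bounds $E(u)\le\frac12\int u'^2$, so (c) fails. ∎

**The exponent $(p-2)/4$ in Theorem A cannot be lowered.** Let $\mathcal G$ be a nonlinear interval of length $\ell$ in the model case. A solution with $\lambda>0$ and $n\ge2$ nodal domains has $h>0$ and $\ell/\varepsilon=(n-1)T(h)$. By (12), $mT^{-\beta}$ is bounded on $(0,\infty)$. Hence

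$$\mu=\ell^\beta(n-1)^{1-\beta}\,m(h)T(h)^{-\beta}\le C\,n^{4/(p-2)}.$$

So on this graph $n\ge c\,\mu^{(p-2)/4}$ is necessary.
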